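# Multi-bubble solutions of the four-dimensional energy-critical wave equation: arbitrary points, sharp asymptotics and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any $N\ge2$ distinct points of $\mathbb R^4$, with no symmetry assumption, we construct a solution of the focusing cubic wave equation that concentrates one bubble at each point as $t\to\infty$, without radiation. Its scales are asymptotic to $C_kt^{m/3}e^{-\xi t^{2/3}}$, and all constants are explicit in terms of the points and an eigenpair of their interaction matrix. Every such solution with positive bubbles of comparable scales obeys the same law. For generic points we also determine exactly which sign patterns occur.

## 1. Introduction

We study
$$\partial_t^2u=\Delta u+u^3,\qquad x\in\mathbb R^4. \tag{1.1}$$
A solution on an interval $I$ satisfies $\vec u=(u,\partial_tu)\in C(I;\mathcal H)$, where $\mathcal H=\dot H^1\times L^2$, and $u\in L^3_{\rm loc}(I;L^6)$. The energy
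$$E(\vec u)=\int\tfrac12(\partial_tu)^2+\tfrac12|\nabla u|^2-\tfrac14u^4$$
is conserved. We parametrize the ground states by a center $y$ and a *signed* scale $a\neq0$:
$$W_{a,y}(x)=\frac{8a}{8a^2+|x-y|^2},\qquad W=W_{1,0},\qquad E_0=E(W,0).$$

Fix $N\geq2$ distinct points $z=(z_1,\dots,z_N)$. For $\iota\in\{\pm1\}^N$ let $\mathcal O_\iota=\{a\in\mathbb R^N:\iota_ka_k>0\text{ for all }k\}$.

**Definition.** A solution defined for all large $t$ is a *pure multi-bubble at $z$ with signs $\iota$* if there are continuous parameters $a(t)\in\mathcal O_\iota$ and $y(t)\in(\mathbb R^4)^N$ such that the ratios $|a_j/a_k|$ are bounded and, as $t\to\infty$,
$$a(t)\to0,\qquad y(t)\to z,\qquad \Big\|\vec u(t)-\Big(\sum_kW_{a_k(t),y_k(t)},0\Big)\Big\|_{\mathcal H}\to0 .$$

### Previous results

In dimension five, Jendrej and Martel [JM] constructed pure multi-bubbles with positive signs at arbitrary points, with scales of order $t^{-2}$. Jendrej, Zhang and Zhao [JZZ] proved that this order is forced, under the five-dimensional version of the definition above with positive signs.

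In dimension four the scaling mode is not in $L^2$. To our knowledge the only previous result is that of Gu, Jendrej and Zhao [GJZ]. They assume that the points form a single orbit of a finite subgroup of $O(4)$. They construct an invariant pure multi-bubble with positive signs and one common scale $\lambda(t)$, satisfying
$$\log\frac1{\lambda(t)}=\Big(\frac{9c}4\Big)^{1/3}t^{2/3}+O(t^{1/3}),\qquad c=2\sum_{j\ne k}|z_j-z_k|^{-2}, \tag{1.2}$$
where the sum is over $j$ and does not depend on $k$. This determines $\lambda$ up to a factor $e^{O(t^{1/3})}$.

### New results

Define the symmetric matrix $A(y)$ by $A_{kk}(y)=0$ and $A_{jk}(y)=2|y_j-y_k|^{-2}$ for $j\ne k$, and put $A=A(z)$. Suppose that $c>0$ is an eigenvalue of $A$ with a unit eigenvector $v$ having no zero entry. Set
$$m=\Big(\sum_kv_k\Big)^2,\qquad B=\frac53+\log\sqrt8+\sum_kv_k^2\log|v_k|+\sum_{j\ne k}v_jv_k\log|z_j-z_k|,$$
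where the last sum is over ordered pairs. With $\gamma$ denoting Euler's constant, let
$$\lambda_*(t)=e^{-B-m(\gamma+\frac12)}\Big(\frac{12\,t}{c}\Big)^{m/3}\exp\Big(-\Big(\frac{9c}4\Big)^{1/3}t^{2/3}\Big).$$

**Theorem 1 (existence).** *Let $c>0$ be a simple eigenvalue of $A$ with a unit eigenvector $v$ having no zero entry. Then (1.1) has a solution on $[0,\infty)$ such that, as $t\to\infty$,*
$$\Big\|u(t)-\sum_kW_{v_k\lambda_*(t),\,z_k}\Big\|_{\dot H^1}+\|\partial_tu(t)\|_{L^2}=O(t^{-1/3}\log t). \tag{1.3}$$
*If a group $G\subset O(4)$ permutes the points and the induced permutations fix $v$, then $u$ can be chosen $G$-invariant.*

By the Perron–Frobenius theorem, the largest eigenvalue of $A$ is positive and simple, and it has a positive eigenvector. So **Theorem 1 applies to every configuration of distinct points**. For a single orbit, this eigenvalue is the $c$ of (1.2), with $v_k=N^{-1/2}$ and $m=N$. Theorem 1 therefore contains the theorem of [GJZ], and it replaces the error $O(t^{1/3})$ in (1.2) by $-\frac N3\log t+\text{const}+o(1)$ with an explicit constant.

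**Theorem 2 (rigidity).** *Let $u$ be a pure multi-bubble at $z$ with signs $\iota$. Then exactly one eigenvalue $c$ of $A$ has an eigenvector in $\mathcal O_\iota$, and $c\ge0$. The parameters can be chosen so that the following hold.*

*(i) $t^{-2/3}\log(1/|a_k(t)|)\to(9c/4)^{1/3}$ for every $k$, and $(A-c)\,a(t)/|a(t)|\to0$.*

*(ii) If $c$ is positive and simple, with unit eigenvector $v\in\mathcal O_\iota$, then for some $t_0\in\mathbb R$*
$$a_k(t)=v_k\lambda_*(t-t_0)\big(1+O(t^{-2/3}\log^2t)\big),$$
*and (1.3) holds. This case always applies when all signs are equal.*

**Corollary 3.** *For $z$ outside a proper algebraic subset of $(\mathbb R^4)^N$, a pure multi-bubble with signs $\iota$ exists if and only if $\mathcal O_\iota$ contains an eigenvector of $A$ with positive eigenvalue. For $N\in\{2,3\}$ and every $z$, it exists if and only if all signs are equal. For $N=4$, mixed signs occur for some $z$.*

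*Proof.* By Theorems 1 and 2, the criterion holds whenever $A$ is invertible with simple spectrum. The determinant and the discriminant of $A$ are rational functions of $z$, so one example for each $N$ suffices.

For a pair at distance $d$ the eigenvalues are $\pm2d^{-2}$. For a triple, $\operatorname{tr}A=0<\det A$, so there are one positive and two negative eigenvalues. This already proves the claim for $N\le3$. The discriminant for a triple is
$$4(A_{12}^2+A_{13}^2+A_{23}^2)^3-108(A_{12}A_{13}A_{23})^2,$$
which is positive unless the triangle is equilateral. For general $N$, take pairs and at most one non-equilateral triple, rescale them so that their spectra are disjoint, and place them far apart.

Finally, the vertices of a $1\times2$ rectangle give the simple eigenvalue $11/10$, with eigenvector $\frac12(1,1,-1,-1)$. ∎

We do not treat non-comparable scales. When the eigenvalue is zero or multiple, we prove only Theorem 2(i) and leave existence open.

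### Method and credits

We test the equation against scaling modes screened by the operator $s^2-\Delta$, where $s$ is the instantaneous concentration rate. Together with energy conservation, this gives a finite-dimensional system with one unknown forcing term, which has a sign. Only the energy norm is used. We first prove Theorem 2. For Theorem 1 it is then enough to construct any pure multi-bubble with the right signs.

Several ideas come from earlier work.

- Localized virial corrections are due to Raphaël–Szeftel [RS] and Jendrej [J]. Their use with corrected parameters, to obtain a one-sided inequality for a momentum, follows Jendrej–Lawrie [JL].
- The backward construction with a topological argument follows [Me, CMM, JM].
- The screened modes are modelled on the projected bubbles of elliptic theory [Re].
- Interaction matrices play a similar role for the Brezis–Nirenberg problem [KL, PRV1, PRV2] and for the critical heat equation [KiM].

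## 2. Modulation

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing, and $\|\cdot\|_p$ for the $L^p$ norm. Put $\kappa=128\pi^2$ and $\Lambda W=W+x\cdot\nabla W$.

### 2.1 Standard facts

The Strichartz estimate
$$\|u\|_{L^3L^6}+\|\vec u\|_{L^\infty\mathcal H}\lesssim\|\vec u(0)\|_{\mathcal H}+\|\Box u\|_{L^1L^2}$$
gives local well-posedness and continuous dependence by contraction (see [KeM]). The solution exists on any interval on which the free evolution is small in $L^3L^6$. Hence there is $\eta_0>0$ with the following property.

**(C)** For each compact $\mathcal K\subset\mathcal H$ there is $t_{\mathcal K}>0$ such that data within distance $\eta_0$ of $\mathcal K$ generate solutions on $[-t_{\mathcal K},t_{\mathcal K}]$ with $L^3L^6$ norm at most $1$.

By [DM, Proposition 5.5], the operator $L=-\Delta-3W^2$ has exactly one negative eigenvalue $-\nu^2$. Its normalized eigenfunction $Y$ is smooth, radial and exponentially decaying. Moreover $\langle Lf,f\rangle\gtrsim\|\nabla f\|^2$ if $\langle f,Y\rangle=0$ and $f$ is $\dot H^1$-orthogonal to the kernel elements $\Lambda W,\partial_1W,\dots,\partial_4W$.

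Fix a nonzero radial function $0\le\chi\in C_c^\infty$, and let $Z_0=\chi\Lambda W$ and $Z_i=\chi\partial_iW$. Their pairings with the kernel elements form an invertible diagonal matrix. Splitting off the components of $f\in\dot H^1$ along $Y$ and the kernel gives
$$\langle Lf,f\rangle\ge-\nu^2\langle f,Y\rangle^2,\qquad \langle Lf,f\rangle\ge c_0\|\nabla f\|^2-C\langle f,Y\rangle^2-C\sum_{i=0}^4\langle f,Z_i\rangle^2. \tag{2.1}$$
Here and below $c_0$ and $C$ are positive constants that may change from line to line.

The next lemma is a variant of an ODE lemma of Merle and Zaag [MZ].

**Lemma 2.1.** *Let $F_\pm\ge0$ be bounded and locally Lipschitz on a half-line $[\sigma_0,\infty)$. Let $\epsilon>0$ be $C^1$ with $\dot\epsilon=o(\epsilon)$. Suppose that for some $\delta>0$,*
$$\pm\dot F_\pm\ge2\delta F_\pm-\delta F_\mp-C\epsilon\quad\text{a.e.}$$
*Then $F_++F_-=O(\epsilon)$ at infinity.*

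*Proof.* The function $F=F_+-F_--(4C/\delta)\epsilon$ satisfies $\dot F\ge\delta F$ at large times. It is bounded above, so $F\le0$ there. Then $\dot F_-\le-\delta F_-+5C\epsilon$. Hence $F_-/\epsilon$ is bounded, and so is $F_+/\epsilon$. ∎

### 2.2 The decomposition

For parameters $(a,y)$ put
$$\lambda=|a|,\quad W_k=W_{a_k,y_k},\quad U=\sum_kW_k,\quad R=U^3-\sum_kW_k^3,\quad f^{(k)}=a_k^{-2}f\Big(\frac{\cdot-y_k}{|a_k|}\Big),$$
$$S_k=\partial_{a_k}W_k=-(\Lambda W)^{(k)},\qquad \mathfrak L(f)=\int|\nabla f|^2-3U^2f^2 .$$

Suppose $u$ is close in $\dot H^1$ to a sum of bubbles with small comparable scales and centers near $z$. The implicit function theorem gives locally unique parameters such that
$$u=U+h,\qquad\langle h,Z_i^{(k)}\rangle=0\quad(0\le i\le4,\ 1\le k\le N). \tag{2.2}$$
Indeed, the Jacobian of these conditions in $(a,y)$ is a fixed invertible diagonal matrix plus $O(\|\nabla h\|+\lambda^2)$. Both $\|\nabla h\|$ and the change of parameters divided by $\lambda$ are bounded by a constant times the initial distance. Along a solution the parameters are $C^1$, because the $Z_i$ have compact support.

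Throughout Sections 2 and 3 we fix $\delta_0>0$ and assume that
$$\min_k|a_k|\ge\delta_0\lambda,\qquad n:=\lambda+\|\nabla h\|+\|\partial_tu\|\ \text{ and }\ |y-z|\ \text{ are sufficiently small}.$$
Constants may depend on $z$ and $\delta_0$.

**Interactions.** Let $\rho_k=\lambda+|x-y_k|$. Then $|W_k|\lesssim\lambda\rho_k^{-2}$ and $|S_k|+|Y^{(k)}|\lesssim\rho_k^{-2}$. For $j\ne k$ we have $\rho_k^{-4}\rho_j^{-2}\lesssim\rho_k^{-4}+\rho_j^{-4}$, so $|R|\lesssim\lambda^3\sum_k\rho_k^{-4}$. Direct integration gives
$$\|R\|_{4/3}\lesssim\lambda^2,\qquad \|R\|+\|U^2\|_{4/3}+\|(U^2-W_k^2)\rho_k^{-2}\|_{4/3}\lesssim\lambda,\qquad\|(U-W_k)S_k\|\lesssim1. \tag{2.3}$$
On a fixed small ball around $y_k$, and for $j\ne k$,
$$W_j=8a_j|y_j-y_k|^{-2}+O(\lambda\rho_k),\qquad R=3W_k^2\sum_{j\ne k}W_j+O(\lambda^2|W_k|).$$
Since $\int W_k^3=32\pi^2a_k$ and $\int3W_k^2S_k=32\pi^2$, it follows that
$$\int W_k^3W_j=\kappa A_{jk}(y)a_ja_k+O(\lambda^3),\qquad\langle R,S_k\rangle=\kappa(A(y)a)_k+O(\lambda^2). \tag{2.4}$$

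**Cutoffs.** When $k$ is fixed we write $r=|x-y_k|$. Fix a smooth $\Theta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac13,\infty)$. Set
$$\vartheta_k=\Theta(\log r/\log\lambda),\qquad\theta_k=\vartheta_k^2 .$$
These functions equal $1$ for $r\le\lambda^{1/3}$ and $0$ for $r\ge\lambda^{1/4}$. We call the region in between the *neck*. For $i\ge1$ we have $|\nabla^i\vartheta_k|\lesssim|\log\lambda|^{-1}r^{-i}$, so Hardy's inequality gives
$$\int\theta_k|\nabla f|^2=\|\nabla(\vartheta_kf)\|^2+O\big(\|\nabla f\|^2/|\log\lambda|\big). \tag{2.5}$$

Finally, define the hyperbolic modes
$$\beta_k^\pm=\langle\partial_tu,Y^{(k)}\rangle\pm\frac{\nu}{|a_k|}\langle h,Y^{(k)}\rangle .$$

**Lemma 2.2.** *We have*
$$|a'|+|y'|\lesssim\sum_{k,\,i\ge0}|\langle\partial_tu,Z_i^{(k)}\rangle|\lesssim n,\qquad|y'|\lesssim\sum_{k,\,i\ge1}|\langle\partial_tu,Z_i^{(k)}\rangle|+n^2, \tag{2.6}$$
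$$2\big(E(\vec u)-NE_0\big)=\|\partial_tu\|^2+\mathfrak L(h)-\kappa\,a\cdot A(y)a+O(n^3), \tag{2.7}$$
$$\mathfrak L(f)\ge c_0\|\nabla f\|^2-C\lambda^{-2}\sum_k\Big(\langle f,Y^{(k)}\rangle^2+\sum_i\langle f,Z_i^{(k)}\rangle^2\Big)\quad(f\in\dot H^1), \tag{2.8}$$
$$(\beta_k^\pm)'=\pm\frac\nu{|a_k|}\beta_k^\pm+O(n^2/\lambda). \tag{2.9}$$
*In particular, if $E(\vec u)=NE_0$, then $n\lesssim\lambda+|\beta^+|+|\beta^-|$.*

*Proof.* The equation reads
$$\partial_th=\partial_tu-\sum_j(a_j'S_j-y_j'\cdot\nabla W_j),\qquad\partial_t^2u=\Delta h+3U^2h+3Uh^2+h^3+R. \tag{2.10}$$
Differentiating (2.2) and inverting the Jacobian gives (2.6).

Since $-\Delta W_k=W_k^3$,
$$E(U,0)=NE_0-\frac12\sum_{j\ne k}\int W_k^3W_j+O\Big(\sum_{j\ne k}\int W_j^2W_k^2\Big),$$
and the last term is $O(\lambda^4|\log\lambda|)$. The part of $E(\vec u)$ linear in $h$ is $-\langle R,h\rangle$. Thus (2.3) and (2.4) give (2.7).

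For (2.8), apply the rescaled form of (2.1) to each $\vartheta_kf$ and use (2.5). The remaining errors are small, because $\|U^2-\sum\theta_kW_k^2\|$ and $\lambda^{-1}\|(1-\vartheta_k)Y^{(k)}\|_{4/3}$ tend to $0$ with $\lambda$.

For (2.9), use (2.10), (2.3), (2.6), the bound $\|Y^{(k)}\|_4\lesssim\lambda^{-1}$, and $\langle Y,\Lambda W\rangle=\langle Y,\partial_iW\rangle=0$. Up to errors $O(n^2/\lambda)$, the derivative of $\langle\partial_tu,Y^{(k)}\rangle$ is $\nu^2a_k^{-2}\langle h,Y^{(k)}\rangle$, and the derivative of $|a_k|^{-1}\langle h,Y^{(k)}\rangle$ is $|a_k|^{-1}\langle\partial_tu,Y^{(k)}\rangle$. ∎

## 3. The reduced system

In this section we assume in addition that
$$E(\vec u)=NE_0,\qquad|\beta^\pm|\le3\lambda^{3/2}. \tag{3.1}$$
By Lemma 2.2,
$$n+|a'|+|y'|\lesssim\lambda,\qquad\lambda^{-2}\langle h,Y^{(k)}\rangle^2\lesssim\lambda^3,\qquad\mathfrak L(h)\ge c_0\|\nabla h\|^2-C\lambda^3. \tag{3.2}$$

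### 3.1 Corrected scales

Define
$$\omega_k=-\frac{\partial_r\theta_k}{16\pi^2r},\qquad\tilde a_k=a_k+\langle h,\omega_k\rangle,\qquad\alpha=-\log|\tilde a| .$$
Then $\int8r^{-2}\omega_k=1$, and
$$\|\omega_k\|\lesssim|\log\lambda|^{-1/2},\qquad\|\omega_k\|_1\lesssim\lambda^{1/2},\qquad\|\omega_k\|_{4/3}+\|\partial_t\omega_k\|_{4/3}\lesssim\lambda^{1/4}.$$
On the $k$-th neck, $S_j=8\delta_{jk}r^{-2}+O(1)$ and $\nabla W_j=O(1)$. Hence (2.10) gives
$$\tilde a-a=O(\lambda^{5/4}),\qquad\tilde a_k'=\langle\partial_tu,\omega_k\rangle+O(\lambda^{5/4}). \tag{3.3}$$

Call a smooth function $\mathsf s$, defined for large $\alpha$, *admissible* if $\mathsf s\asymp\alpha^{-1/2}$ and $|d\mathsf s/d\alpha|\lesssim\alpha^{-3/2}$. Fix such a function, on which constants may now depend, and put
$$s=\mathsf s(\alpha(t)),\qquad\ell=\log(2/s)-\gamma+\tfrac12,\qquad\varepsilon=s^2\ell .$$
Then $s^2\le\varepsilon\le s$, and (3.3) gives
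$$|\tilde a'|\lesssim s\lambda,\qquad|\alpha'|\lesssim s,\qquad|s'|\lesssim s^4 .$$
Every positive power of $\lambda$ is smaller than every power of $s$. We use this to absorb errors without further comment.

### 3.2 Screened scaling modes

Let
$$T_k=(s^2-\Delta)^{-1}(3W_k^2S_k),\qquad\tau_k=S_k-T_k .$$
Since $-\Delta S_k=3W_k^2S_k$, we have $-\Delta\tau_k=s^2T_k$. Define the symmetric matrix
$$\Gamma_{jk}=\ell-\log|y_j-y_k|\quad(j\ne k),\qquad\Gamma_{kk}=\ell-\tfrac53-\log(\sqrt8\,|a_k|).$$
It satisfies $\Gamma=\alpha I+O(\ell)$ and $\Gamma'=O(1)$.

**Lemma 3.1.** *Regard $T_k$ and $\tau_k$ as functions of $(a_k,y_k,s)$. Then*
$$\|\tau_k\|_\infty+\|\partial_{a_k}\tau_k\|+\|\partial_{a_k}T_k\|_{\dot H^{-1}}+\|s\partial_sT_k\|+|\langle T_j,s\partial_sT_k\rangle|\lesssim1,$$
$$\|\nabla\tau_k\|\lesssim s,\qquad\|T_k\|+\|T_k\|_{\dot H^{-1}}+\|s\partial_sT_k\|_{\dot H^{-1}}\lesssim s^{-1},$$
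$$\langle S_j,T_k\rangle=\kappa\Gamma_{jk}+O(\varepsilon),\qquad\langle T_j,T_k\rangle=\kappa\Gamma_{jk}+O(1). \tag{3.4}$$

*Proof.* We use the Bessel functions $J_1,K_0,K_1,K_2$ and their standard integrals and expansions [GR]. Let $\eta$ be the Fourier variable, $\varrho=|\eta|$, and $e_k=\sqrt8|a_k|$. The Fourier transform of $(e_k^2+|x|^2)^{-1}$ is $4\pi^2e_kK_1(e_k\varrho)/\varrho$. Differentiating $\widehat W_k$ in $a_k$ gives
$$\widehat S_k=32\pi^2e^{-iy_k\cdot\eta}\frac{\varphi(e_k\varrho)}{\varrho^2},\qquad\widehat T_k=\frac{\varrho^2}{\varrho^2+s^2}\widehat S_k,\qquad\widehat\tau_k=\frac{s^2}{\varrho^2+s^2}\widehat S_k,$$
where $\varphi(x)=xK_1(x)-x^2K_0(x)$. The functions $\varphi$ and $\varphi'$ decay exponentially, and $|\varphi-1|+|x\varphi'|\lesssim\min(1,x^{3/2})$.

The first two lines of the lemma follow by integrating absolute values in $\eta$, and so does the bound $\langle\tau_j,T_k\rangle=O(1)$. For example,
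$$\|\tau_k\|_\infty\lesssim s^2\log\frac1{s\lambda}\lesssim1,\qquad\|\partial_{a_k}\tau_k\|^2\lesssim\lambda s^4\int_0^\infty\frac{\varrho^2\,d\varrho}{(\varrho^2+s^2)^2}\lesssim\lambda .$$

It remains to compute, with $d=|y_j-y_k|$,
$$\kappa^{-1}\langle S_j,T_k\rangle=\int_0^\infty\varphi(e_j\varrho)\varphi(e_k\varrho)\,\frac{2J_1(d\varrho)}{d\varrho}\,\frac{\varrho}{\varrho^2+s^2}\,\mathrm d\varrho ,$$
where the factor $2J_1(d\varrho)/(d\varrho)$ is $1$ if $d=0$.

If $j\ne k$, replacing both factors $\varphi$ by $1$ costs $O(\lambda)$. The integral then equals
$$\frac{2\,(1-sdK_1(sd))}{s^2d^2}=\ell-\log d+O(\varepsilon).$$

If $j=k$, write $\varphi^2/x=xK_1^2+(x^2K_1^2)'+x^3K_0^2$. A primitive of $xK_1^2$ is $\frac12x^2(K_1^2-K_0K_2)$, and $\int_0^\infty x^3K_0^2=\frac13$. Hence, for small $x_0$,
$$\int_{x_0}^\infty\frac{\varphi^2}{x}\,dx=\Big(\log\frac2{x_0}-\gamma-\frac12\Big)-1+\frac13+O(x_0).$$
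Splitting the $\varrho$-integral at $\lambda^{-1/2}$ gives the value $\log\frac2{se_k}-\gamma-\frac76+O(\lambda^{1/2})$, which is $\Gamma_{kk}+O(\lambda^{1/2})$. ∎

Write $\partial_tu=\sum_k\pi_kT_k+h_1$ with $h_1$ orthogonal to all $T_k$, and set
$$M=s\lambda+\|\nabla h\|+\|h_1\| .$$
We have $\langle T_j,Z_i^{(k)}\rangle=O(1)$, and this pairing is $O(\lambda^2)$ if $i\ge1$. Together with (3.4) and (2.6), this gives
$$|\pi|\lesssim s\lambda,\qquad s\lambda\le M\lesssim\lambda,\qquad|a'|\lesssim M .$$

### 3.3 The equations of motion

Let $\mathsf X_k=\theta_k\,(x-y_k)$, and let $D_k=\mathsf X_k\cdot\nabla+\frac12\operatorname{div}\mathsf X_k$, which is skew-symmetric. By Hardy's inequality,
$$\|D_kh\|+\|(\partial_tD_k)h\|\lesssim\lambda^{1/4}\|\nabla h\| .$$
In particular $V_k:=\langle\partial_tu,D_kh\rangle=O(\lambda^{9/4})$. Define
$$p_k=\kappa^{-1}\big(\langle\partial_tu,T_k\rangle-V_k/a_k\big),\qquad q_k=\kappa^{-1}\langle h,T_k\rangle+\big(\Gamma(a-\tilde a)\big)_k .$$
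In each definition the second term is $O(\lambda^{6/5})$. Also $|p|\lesssim\lambda/s$ and $|q|\lesssim M/s$.

**Proposition 3.2.** *There is a vector $f(t)\in\mathbb R^N$ with $a_kf_k\ge0$ and $|f|\lesssim M^2/\lambda$ such that*
$$q'=p-\Gamma\tilde a'+O(\varepsilon M), \tag{3.5}$$
$$p_k'=(A(y)a)_k+s^2q_k-\frac{a_k'\tilde a_k'}{2a_k}+f_k+O(s^2M^2/\lambda). \tag{3.6}$$

*Proof.* **Step 1: the equation for $q$.** We have
$$\partial_tT_k=a_k'\partial_{a_k}T_k-y_k'\cdot\nabla T_k+s'\partial_sT_k,$$
so Lemma 3.1 gives $|\langle h,\partial_tT_k\rangle|\lesssim\lambda^2/s+s^2M$.

The pairing $\langle\nabla W_j,T_k\rangle$ vanishes for $j=k$ by parity. For $j\ne k$ it is $O(\lambda/s)$. Indeed, $T_k$ is bounded on a fixed small ball around $y_j$, while $\nabla W_j$ is $O(\lambda)$ in $L^1$ of that ball and in $L^2$ of its complement. Thus (2.10) and (3.4) give
$$\kappa^{-1}\langle h,T_k\rangle'=p_k-(\Gamma a')_k+O(\varepsilon M).$$
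Adding the derivative of $\Gamma(a-\tilde a)$ proves (3.5).

**Step 2: the uncorrected momentum.** Pair the second equation in (2.10) with $T_k$. By (2.3), (2.4) and $\|\tau_k\|_\infty+\|\tau_k\|_4\lesssim1$,
$$\begin{aligned}
\langle\Delta h+3U^2h,T_k\rangle&=s^2\langle h,T_k\rangle+3\langle h,(U^2-W_k^2)S_k-U^2\tau_k\rangle=s^2\langle h,T_k\rangle+O(\lambda^2),\\
\langle3Uh^2+h^3,T_k\rangle&=3\int W_kS_kh^2+O(\lambda^2),\\
\langle R,T_k\rangle&=\kappa(A(y)a)_k+O(\lambda^2).
\end{aligned}$$
By Lemma 3.1, $|\langle\partial_tu,s'\partial_sT_k\rangle|\lesssim s^3(|\pi|+\|h_1\|)\lesssim s^3M$. In the other two terms of $\langle\partial_tu,\partial_tT_k\rangle$ we may replace $T_k$ by $S_k$, at a cost $O(\lambda^2)$. Therefore
$$\langle\partial_tu,T_k\rangle'=\kappa(A(y)a)_k+\kappa s^2q_k+Q_k+O(s^3M), \tag{3.7}$$
where
$$Q_k=3\int W_kS_kh^2+\langle\partial_tu,\ a_k'\partial_{a_k}S_k-y_k'\cdot\nabla S_k\rangle .$$

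**Step 3: the virial identity.** We drop the index $k$ from $D,\mathsf X,\theta,\vartheta$. By (2.10) and skew-symmetry,
$$V_k'=\langle\Delta h+3U^2h+3Uh^2+h^3+R,\,Dh\rangle-\langle\partial_tu,D\partial_tU\rangle+O(\lambda^{9/4}).$$
The first pairing is understood after the integrations by parts below. To justify the identity, mollify (2.10) in $x$ and pass to the limit, using $u^3\in L^1_{\rm loc}L^2$. The resulting expression is continuous in $t$, so $V_k$ is $C^1$.

We have $\partial_i\mathsf X^j=\theta\delta_{ij}+O(s^2)$ and $|\Delta\operatorname{div}\mathsf X|\lesssim s^2r^{-2}$. With (2.5), this gives
$$\langle\Delta h,Dh\rangle=-\int\partial_i\mathsf X^j\partial_ih\,\partial_jh+\frac14\int(\Delta\operatorname{div}\mathsf X)h^2=-\|\nabla(\vartheta h)\|^2+O(s^2M^2).$$
On the support of $\theta$, both $U-W_k$ and its gradient are $O(\lambda)$. Also $r\partial_rW_k=-W_k-a_kS_k$ and $\|(1-\theta)a_kW_kS_k\|\lesssim\lambda^{4/3}$. Hence
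$$\langle3U^2h,Dh\rangle=-3\int U(\mathsf X\cdot\nabla U)h^2=3\int W_k^2(\vartheta h)^2+3a_k\int W_kS_kh^2+O(\lambda^3).$$
Next,
$$\langle3Uh^2+h^3,Dh\rangle=\int\big(\tfrac12U\operatorname{div}\mathsf X-\mathsf X\cdot\nabla U\big)h^3+\frac14\int(\operatorname{div}\mathsf X)h^4=O(\lambda^3),$$
and $\langle R,Dh\rangle=O(\lambda^{9/4})$.

To compute $D\partial_tU$, write $D=\theta(r\partial_r+2)-8\pi^2r^2\omega_k$. By homogeneity,
$$(r\partial_r+2)S_k=-a_k\partial_{a_k}S_k,\qquad(r\partial_r+2)\nabla W_k=-a_k\nabla S_k .$$
These two functions, and $\nabla W_k$, are $O(\lambda^{2/3})$ in $L^2(r\ge\lambda^{1/3})$. Since $S_k=8r^{-2}+O(1)$ on the neck,
$$8\pi^2r^2\omega_kS_k=\tfrac\kappa2\omega_k+O_{L^2}(\lambda^{1/2}).$$
For $j\ne k$, the functions $DS_j$ and $D\nabla W_j$ are bounded and supported in a set of measure $O(\lambda)$. Thus
$$-D\partial_tU=a_k\big(a_k'\partial_{a_k}S_k-y_k'\cdot\nabla S_k\big)+\tfrac\kappa2a_k'\omega_k+O_{L^2}(\lambda^{3/2}).$$

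Define $f_k$ by
$$\kappa a_kf_k=\|\nabla(\vartheta h)\|^2-3\int W_k^2(\vartheta h)^2+\nu^2a_k^{-2}\langle\vartheta h,Y^{(k)}\rangle^2 .$$
The right side is nonnegative by (2.1), and it is $O(M^2)$. Its last term is $O(\lambda^3)$ by (3.2). Collecting terms and using (3.3), we obtain
$$V_k'=-\kappa a_kf_k+a_kQ_k+\tfrac\kappa2a_k'\tilde a_k'+O(s^2M^2).$$
Finally, $(V_k/a_k)'=V_k'/a_k+O(\lambda^{5/4})$. Subtracting this from (3.7) cancels $Q_k$ and proves (3.6). ∎

From now on a dot denotes $d/d\sigma=\sqrt\alpha\,d/dt$. Set
$$\zeta=\tilde a+q/\alpha,\qquad P=p/\sqrt\alpha .$$

**Corollary 3.3.** *We have $\zeta=\tilde a+O(sM)$ and $P=\sqrt\alpha\,\pi+O(\varepsilon\lambda)=O(\lambda)$. Moreover,*
$$\dot\zeta=P+O(\varepsilon\lambda),\qquad\dot P=A\zeta+f+O(sM+|y-z|\lambda), \tag{3.8}$$
$$c_0M^2\le\zeta\cdot A\zeta-|P|^2+C(s+|y-z|)\lambda^2. \tag{3.9}$$

*Proof.* The first two statements follow from $|q|\lesssim M/s$ and (3.4). By (3.5),
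$$\alpha\zeta'=p-(\Gamma-\alpha I)\tilde a'-q\alpha'/\alpha+O(\varepsilon M)=p+O(s\ell\lambda).$$
Next, $\dot P=p'+O(s^2\lambda)$. In (3.6), the second and third terms and the error are $O(sM)$. This proves (3.8). By (3.4),
$$\|\partial_tu\|^2=\kappa|P|^2+\|h_1\|^2+O(\varepsilon\lambda^2).$$
Inserting this and (3.2) into (2.7) gives (3.9). ∎

## 4. Proof of Theorem 2(i)

Let $u$ be a pure multi-bubble. For large $t$ it has the decomposition (2.2), with comparable scales, $n\to0$ and $y\to z$. By (2.7) and conservation of energy, $E(\vec u)=NE_0$.

**The hyperbolic modes.** Lemma 2.2 gives
$$\pm\lambda\frac d{dt}|\beta^\pm|\ge\nu|\beta^\pm|-C\big(\lambda^2+|\beta^+|^2+|\beta^-|^2\big),\qquad\lambda\frac d{dt}\lambda^2=o(\lambda^2).$$
Since $\beta^\pm\to0$, Lemma 2.1 applies in the time variable $\int dt/\lambda$, and it yields $|\beta^\pm|=O(\lambda^2)$. So (3.1) holds for large $t$, and Section 3 applies with any admissible $\mathsf s$. Since $|\dot\zeta|\lesssim|\zeta|$ and $\zeta\to0$, we have $\sigma\to\infty$ as $t\to\infty$.

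**A Lyapunov function.** We use a logarithmic convexity argument. Define the bounded quantities
$$\Omega=\frac{\zeta}{|\zeta|},\qquad\Pi=\frac P{|\zeta|},\qquad\phi=-\Omega\cdot\Pi,\qquad\Upsilon=\Pi+\phi\,\Omega,$$
$$H=A\Omega-(\Omega\cdot A\Omega)\Omega,\qquad \mathsf e=\Omega\cdot A\Omega-|\Pi|^2 .$$
The vectors $\Upsilon$ and $H$ are orthogonal to $\Omega$. By (3.9), $c_0M^2/\lambda^2\le\mathsf e+o(1)$. Hence $\mathsf e=|\mathsf e|+o(1)$ and $|f|/|\zeta|\lesssim|\mathsf e|+o(1)$. By (3.8),
$$\frac d{d\sigma}\log|\zeta|=-\phi+o(1),\qquad\dot\Omega=\Upsilon+o(1),\qquad\dot\Pi=A\Omega+\phi\Pi+\frac f{|\zeta|}+o(1). \tag{4.1}$$
Since $\zeta_k$ and $a_k$ have the same sign, $\Omega\cdot f\ge0$. Using $\Omega\cdot A\Omega=\mathsf e+|\Upsilon|^2+\phi^2$, we find
$$\dot\phi=-2|\Upsilon|^2-\mathsf e-\Omega\cdot f/|\zeta|+o(1)\le-2|\Upsilon|^2-|\mathsf e|+o(1).$$
We also have $\Upsilon\cdot H=\Pi\cdot H$, $|\dot H|\lesssim|\Upsilon|+o(1)$ and $\Omega\cdot\dot H=-\dot\Omega\cdot H$. Therefore
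$$\frac d{d\sigma}(\Upsilon\cdot H)=|H|^2+2\phi\,\Upsilon\cdot H+O(|\Upsilon|^2+|\mathsf e|)+o(1).$$
For a small fixed $\delta>0$, the function $\Phi=\phi-\delta\,\Upsilon\cdot H$ thus satisfies
$$\dot\Phi\le-\tfrac\delta2\mathcal D+o(1),\qquad\mathcal D:=|\Upsilon|^2+|H|^2+|\mathsf e| . \tag{4.2}$$

**Convergence.** Both $\Phi$ and $\mathcal D$ are Lipschitz functions of $(\Omega,\Pi)$, which ranges in a compact set. If $\mathcal D=0$, then $\Phi^2$ is an eigenvalue of $A$. So if $l^2$ is not an eigenvalue, $\mathcal D$ has a positive lower bound on $\{\Phi=l\}$, and at large times $\Phi$ can cross the level $l$ only downwards. Such levels are dense, so $\Phi$ converges.

Now (4.2) gives $\int_\sigma^{\sigma+1}\mathcal D\to0$. Since $\mathcal D$ is Lipschitz in $\sigma$, it follows that $\mathcal D\to0$. Hence $\phi$ has a limit. This limit is nonnegative, by (4.1) and $\zeta\to0$, and we call it $\sqrt c$. We have proved
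$$(A-c)\Omega\to0,\qquad\Pi+\sqrt c\,\Omega\to0,\qquad M=o(\lambda),\qquad\frac d{d\sigma}\log|\zeta|\to-\sqrt c . \tag{4.3}$$

The vector $\Omega$ stays in a compact subset of $\mathcal O_\iota$, so $c$ has an eigenvector in $\mathcal O_\iota$. No other eigenvalue has one, because two vectors of $\mathcal O_\iota$ are never orthogonal. Finally, $\alpha=-\log|\zeta|+o(1)$, so (4.3) gives
$$\frac d{dt}(-\log|\zeta|)^{3/2}\to\tfrac32\sqrt c .$$
Since $\zeta=a+o(\lambda)$, this proves (i). ∎

## 5. Proof of Theorem 2(ii)

Let $c>0$ be simple, with unit eigenvector $v\in\mathcal O_\iota$. The subscript $\perp$ denotes orthogonal projection onto $v^\perp$. On $v^\perp\times v^\perp$ consider
$$\mathcal M=\sqrt c\,I+\begin{pmatrix}0&I\\A&0\end{pmatrix}.$$
Its eigenvalues are $\sqrt c\pm\sqrt{c'}$, where $c'\ne c$ runs over the other eigenvalues of $A$. None of them has zero real part. So there is an invariant splitting $v^\perp\times v^\perp=\mathcal X_+\oplus\mathcal X_-$, with inner products such that
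$$\pm(\mathcal MX,X)\ge c_0|X|^2\quad\text{on }\mathcal X_\pm . \tag{5.1}$$

We now choose $\mathsf s$ by inverting, for small $s$, the relation
$$\alpha=\frac c{s^2}-m\Big(\log\frac2s-\gamma+\frac12\Big)+B . \tag{5.2}$$
This function is admissible, and $s\sqrt\alpha\to\sqrt c$. The conclusions (4.3) hold for this choice with the same $c$, because $c$ is determined by $\iota$.

For $j=0,1$, (4.3) gives $(\varepsilon^j|\zeta|/s)'=-(1+o(1))\varepsilon^j|\zeta|$. Hence
$$\int_t^\infty\varepsilon^j\lambda\,dt'\lesssim\varepsilon^j\lambda/s\qquad(j=0,1). \tag{5.3}$$
In particular $|y-z|\lesssim\lambda/s$. Replacing $y$ by $z$ in $A(y)$ and $\Gamma$ therefore produces only negligible errors.

**Step 1: the refined remainder.** Put
$$b=v\cdot\tilde a,\quad\bar p=v\cdot p,\quad\bar q=v\cdot q,\quad T=\sum v_kT_k,\quad\tau=\sum v_k\tau_k,$$
$$g=h+b\tau,\qquad g_1=\partial_tu+sbT,\qquad\mathcal N=\varepsilon+\frac{\|\nabla g\|+\|g_1\|+|\tilde a_\perp|}b .$$
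By (4.3), $b/\lambda\to1$, $M=o(\lambda)$ and $\pi=-sbv+o(s\lambda)$. Hence $\mathcal N\to0$. Also $M\lesssim b(s+\mathcal N)$.

Since $\langle T_j,\omega_k\rangle=\delta_{jk}+O(\lambda^{1/2})$ and $\|\omega_k\|\lesssim s$, (3.3) gives
$$\tilde a'=-sbv+O(sb\mathcal N),\qquad b'=-sb\,(1+O(\mathcal N)),\qquad\alpha'=s\,(1+O(\mathcal N)). \tag{5.4}$$
We have $|a_k|=e^{-\alpha}|v_k|(1+O(\mathcal N))$. So the definitions of $\Gamma$ and $B$, together with (5.2), give
$$v\cdot\Gamma v=\alpha+m\ell-B+O(\mathcal N)=c/s^2+O(\mathcal N),\qquad(\Gamma v)_\perp=O(\ell). \tag{5.5}$$
Consequently, (3.5) yields
$$\bar q'=\bar p-cb'/s^2+O(s\ell b\mathcal N). \tag{5.6}$$

**Step 2: a one-sided inequality.** Define
$$w=\bar p+s\bar q+\frac{cb}s-\frac s2\,v\cdot(a-\tilde a),\qquad\varpi=\frac{sw}b .$$
In this step, $\mathrm{Err}$ denotes any term that is $O\big(b(\varepsilon\mathcal N+s\mathcal N^2)\big)$.

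We have $\tilde a_k'/a_k=-s(1+O(\mathcal N))$ and $|a'|\lesssim b(s+\mathcal N)$. So (3.6) gives
$$\bar p'=cb+s^2\bar q+\tfrac s2\,v\cdot a'+v\cdot f+\mathrm{Err}.$$
Combining this with (5.6) and $|s'\bar q|\lesssim s^3M$, we get
$$w'=sw+v\cdot f+\tfrac s2b'+cb\,(1/s)'+\mathrm{Err}.$$
Differentiating (5.2) gives $\alpha'=(2c/s-ms)(1/s)'$. By (5.4), it follows that $c(1/s)'=\frac12s^2(1+O(\mathcal N))$. Hence $\frac s2b'+cb(1/s)'=O(s^2b\mathcal N)=\mathrm{Err}$. Since $v\cdot f\ge0$, we conclude that
$$\dot\varpi\ge(2\sqrt c+o(1))\,\varpi-C(\varepsilon\mathcal N+s\mathcal N^2). \tag{5.7}$$

**Step 3: the energy identity.** Recall that $-\Delta\tau=s^2T$. By (2.3), $\int U^2(2bh\tau+b^2\tau^2)=O(\lambda^3)$. Hence
$$\|g_1\|^2+\mathfrak L(g)=\|\partial_tu\|^2+\mathfrak L(h)+2sb\langle\partial_tu+sh,T\rangle+s^2b^2\langle T+\tau,T\rangle+O(\lambda^3).$$
By (2.7), the first two terms on the right add up to $\kappa cb^2+O(|\tilde a_\perp|^2+\lambda^{9/4})$. Since $T+\tau=\sum v_kS_k$, (3.4) and (5.5) show that the fourth term is $\kappa cb^2+O(s^2\mathcal Nb^2)$. Therefore
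$$\|g_1\|^2+\mathfrak L(g)=2\kappa b^2\varpi+O(|\tilde a_\perp|^2+s^2\mathcal Nb^2). \tag{5.8}$$
In particular $|\varpi|\lesssim\mathcal N^2$.

The pairings of $b\tau$ with $Y^{(k)}$ and $Z_i^{(k)}$ are $O(\lambda^3)$. So (2.8) and (3.2) give $\mathfrak L(g)\ge c_0\|\nabla g\|^2-C\lambda^3$.

Let $X=(\zeta_\perp,P_\perp)/b=X_++X_-$, with $X_\pm\in\mathcal X_\pm$. Then $X\to0$ by (4.3), and $|\tilde a_\perp|/b\lesssim|X|+s^2+s\mathcal N$ by Corollary 3.3. Thus (5.8) and Young's inequality give
$$\mathcal N^2\lesssim\varpi_++|X|^2+\varepsilon^2,\qquad\varpi_+:=\max(\varpi,0). \tag{5.9}$$

**Step 4: the size of the remainder.** By (3.8) and $M\lesssim b(s+\mathcal N)$,
$$\dot X=(\mathcal M+o(1))X+O(\varepsilon+\mathcal N^2).$$
Set $F_+=|X_+|^2+\varpi_+$ and $F_-=|X_-|^2$. By (5.1) and (5.7), almost everywhere at large times,
$$\pm\dot F_\pm\ge c_0F_\pm-o(1)\big(|X|^2+\mathcal N^2\big)-C\varepsilon\big(|X|+\mathcal N\big).$$
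By (5.9) and Young's inequality, the hypotheses of Lemma 2.1 hold with $\epsilon=\varepsilon^2$. We conclude that
$$\mathcal N\lesssim\varepsilon,\qquad|w|\lesssim\varepsilon^2b/s. \tag{5.10}$$

**Step 5: integration.** Let $\hat q=\bar q/b$. It is bounded, since $M\lesssim sb$ by (5.10). Eliminating $\bar p$ between (5.6) and the definition of $w$ gives
$$\hat q'+\Big(\hat q+\frac c{s^2}\Big)\Big(\frac{b'}b+s\Big)=O(\varepsilon^2/s).$$
By (5.4), $\hat q\,(b'/b+s)=O(s\varepsilon)=O(\varepsilon^2/s)$. Hence the function $\hat\alpha=-\log b-s^2\hat q/c$ satisfies
$$\hat\alpha=\alpha+O(s^2),\qquad\hat\alpha'=s\,(1+O(\varepsilon^2)).$$
Let $\hat s=\mathsf s(\hat\alpha)$, so that $\hat s=s(1+O(s^4))$. By part (i), $s\asymp t^{-1/3}$ and $\varepsilon\asymp t^{-2/3}\log t$. Using (5.2), we find
$$\frac d{dt}\Big(\frac{2c}{3\hat s^3}-\frac m{\hat s}\Big)=\frac{\hat\alpha'}{\hat s}=1+O(t^{-4/3}\log^2t).$$
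So for some $t_0$, the quantity in parentheses equals $t-t_0+O(t^{-1/3}\log^2t)$. With $s_0=\big(\frac{2c}{3(t-t_0)}\big)^{1/3}$, this gives
$$\frac c{\hat s^2}=\frac c{s_0^2}+m+O(t^{-2/3}\log^2t),\qquad\log\hat s=\log s_0+O(t^{-2/3}).$$
Now $c/s_0^2=(9c/4)^{1/3}(t-t_0)^{2/3}$ and $2/s_0=(12(t-t_0)/c)^{1/3}$. Substituting into (5.2), we obtain
$$\alpha=-\log\lambda_*(t-t_0)+O(t^{-2/3}\log^2t).$$
Since $a_k=e^{-\alpha}v_k(1+O(\varepsilon))$, the stated asymptotics of $a_k$ follow.

It remains to prove (1.3). We have $\langle T,Z_i^{(k)}\rangle=O(\lambda^2)$ for $i\ge1$, so (2.6) gives $|y'|\lesssim\|g_1\|+\lambda^2\lesssim\varepsilon\lambda$. By (5.3),
$$|y-z|/\lambda\lesssim\varepsilon/s\lesssim t^{-1/3}\log t .$$
Moreover $\lambda_*(t-t_0)/\lambda_*(t)=1+O(t^{-1/3})$ and $n\lesssim\lambda$. Finally,
$$\|W_k-W_{v_k\lambda_*,z_k}\|_{\dot H^1}\lesssim\Big|\frac{a_k}{v_k\lambda_*}-1\Big|+\frac{|y_k-z_k|}\lambda .$$
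These estimates give (1.3). ∎

## 6. Proof of Theorem 1

Let $\iota_k=\operatorname{sgn}v_k$. By Theorem 2, it suffices to construct a pure multi-bubble at $z$ with signs $\iota$.

Take $\mathsf s(\alpha)=\alpha^{-1/2}$ and $\delta_0=\frac12\min|v_k|$, and keep $\mathcal M$ and $\mathcal X_\pm$ from (5.1). We first fix a small $\delta>0$, and then a small $\lambda_0>0$. In this section $o(1)$ denotes a quantity that tends to $0$ uniformly as $\lambda_0\to0$ with $\delta$ fixed. Implicit constants are independent of $\delta$, $\lambda_0$ and the parameter $\lambda_1$ below. Define
$$\bar\zeta=v\cdot\zeta,\qquad X=\frac{(\zeta_\perp,P_\perp)}{\bar\zeta},\qquad\psi=\frac{v\cdot P}{\bar\zeta}+\sqrt c,\qquad\Psi=\Big(\frac{X_-}\delta,\frac{\beta^-}{\lambda^{3/2}}\Big).$$
These are continuous functions of $\vec u(t)\in\mathcal H$. We equip $\mathcal X_-\times\mathbb R^N$ with the maximum of the norms of the two factors, and let $\mathcal B$ be its closed unit ball.

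**Step 1: the data.** Let $0<\lambda_1<\lambda_0/2$ and $(\mathbf x,\mathbf b)\in\mathcal B$, with $\mathbf x=(\mathbf x_1,\mathbf x_2)\in v^\perp\times v^\perp$. At $t=0$ take
$$y=z,\qquad a=\lambda_1(v+2\delta\mathbf x_1),\qquad u=U .$$
Then $h=0$ and $\zeta=\tilde a=a$, which determines $\alpha$, $s$ and $T_k$. For the velocity take
$$\partial_tu=\frac{\lambda_1}{\sqrt\alpha}\sum_k(-\varsigma v+2\delta\mathbf x_2)_kT_k+2\lambda^{3/2}\sum_k\mathbf b_kY^{(k)} .$$
By (2.7) and (3.4), the condition $E(\vec u)=NE_0$ is a quadratic equation in $\varsigma$ of the form
$$(1+o(1))\varsigma^2+o(1)\varsigma=c+O(\delta^2)+o(1).$$
Let $\varsigma=\sqrt c+O(\delta^2)$ be its positive root. The data then depend continuously on $(\mathbf x,\mathbf b)$. Since $\langle T_j,Y^{(k)}\rangle=O(\lambda^2)$, at $t=0$ we have
$$X=2\delta\mathbf x+o(1),\qquad\psi=O(\delta^2),\qquad\lambda^{-3/2}\beta^\pm=2\mathbf b+o(1),\qquad\Psi=2(\mathbf x,\mathbf b)+o(1). \tag{6.1}$$

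**Step 2: the backward bootstrap.** Consider the inequalities
$$\iota_ka_k\ge\delta_0\lambda,\qquad n\le\lambda^{1/2},\qquad|y-z|\le\lambda^{1/2}, \tag{6.2}$$
$$|\beta^+|\le3\lambda^{3/2},\qquad|X_+|\le\delta,\qquad\psi\le\delta^{3/2}. \tag{6.3}$$
They hold strictly at $t=0$. Suppose they hold on $[t_*,0]$, together with $\lambda\le\lambda_0$ and $|\Psi|\le1$. We show that they hold strictly on this interval.

Condition (3.1) holds, so $n\lesssim\lambda$. From $|X|\lesssim\delta$ we get $a/\lambda=v+O(\delta)$. This improves the first two bounds in (6.2). By (3.9),
$$c_0M^2/\bar\zeta^2\le2\sqrt c\,\psi-\psi^2+O(\delta^2).$$
Hence $|\psi|+M^2/\lambda^2+|f|/\lambda\lesssim\delta^{3/2}$. Now (3.8) and $v\cdot f\ge0$ give
$$\frac d{d\sigma}\log\bar\zeta=-\sqrt c+O(\delta^{3/2}),\qquad\dot X=\mathcal MX+O(\delta^{3/2}),\qquad\dot\psi\ge2\sqrt c\,\psi-\psi^2-o(1). \tag{6.4}$$
The first relation implies
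$$\frac d{dt}|\log\bar\zeta|^{3/2}\asymp1. \tag{6.5}$$
It also implies $|y'|\le C\lambda\le-(\bar\zeta^{2/3})'$. So $|y-z|\le\bar\zeta^{2/3}$, which improves the last bound in (6.2).

By (2.9), (5.1) and (6.4), we have the following strict signs of time derivatives.

- If $|\beta^+|/\lambda^{3/2}$, $|X_+|$ or $\psi$ equals its bound in (6.3), then its derivative is positive.
- If $|\beta^-|/\lambda^{3/2}$ or $|X_-|/\delta$ equals $1$, then its derivative is negative.

For the $\beta^\pm$, note that the main term in the derivative of the ratio has size $\lambda^{-1}$, while the errors are $O(\lambda^{-1/2})$.

The first statement rules out equality in (6.3) at any time in $[t_*,0)$, since the bound would fail slightly later. So (6.2) and (6.3) are strict.

By (6.5), the length of $[t_*,0]$ is bounded in terms of $\lambda_1$, and $\lambda\gtrsim\lambda_1$ on it. Thus $\vec u$ stays within $\eta_0$ of a compact set, and by (C) it cannot blow up. Going backward, the solution therefore satisfies (6.2) and (6.3) up to the first time $t_*\le0$ at which $\lambda=\lambda_0$ or $|\Psi|\ge1$. This time is finite.

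**Step 3: the topological argument.** We claim that $\lambda(t_*)=\lambda_0$ for some $(\mathbf x,\mathbf b)\in\mathcal B$. Suppose not. Then $|\Psi(t_*)|\ge1$ and $\lambda<\lambda_0$ on $[t_*,0]$, for every parameter.

The time $t_*$ is then continuous on $\mathcal B$. Indeed, if $|\Psi(0)|>1$, then $t_*=0$ for all nearby parameters. Otherwise $|\Psi(t_*)|=1$ and $|\Psi|<1$ on $(t_*,0]$. By the second sign statement in Step 2, $|\Psi|>1$ just before $t_*$. Continuity of $t_*$ now follows from continuous dependence on the data.

So $(\mathbf x,\mathbf b)\mapsto\Psi(t_*)$ is a continuous, nowhere vanishing map on $\mathcal B$. On $\partial\mathcal B$ we have $t_*=0$, and the map equals $2\,\mathrm{Id}+o(1)$ by (6.1). Its Brouwer degree at $0$ is therefore $1$, a contradiction.

**Step 4: the limit.** Let $\lambda_1\to0$ along a sequence, choose the parameters as in Step 3, and translate $t_*$ to $0$. We obtain solutions $u_j$ on intervals $[0,t_j]$, and $t_j\to\infty$ by (6.5). Uniformly in $j$, they satisfy (6.2) and
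$$\lambda\le\lambda_0,\qquad n+|a'|+|y'|\lesssim\lambda,\qquad|\log\lambda(t)|\asymp\big(|\log\lambda_0|^{3/2}+t\big)^{2/3}.$$
By the Arzelà–Ascoli theorem, along a subsequence the parameters converge locally uniformly to continuous functions $(a,y)$ on $[0,\infty)$. The limits satisfy $\iota_ka_k\ge\delta_0|a|>0$, $a(t)\to0$ and $y(t)\to z$.

On each bounded time interval the $\vec u_j$ stay within $\eta_0$ of a fixed compact set. So the $u_j$ are bounded in $L^3L^6$ there, by (C). Also $\partial_t^2u_j$ is bounded in $\dot H^{-1}$. Passing to a further subsequence, $\vec u_j(t)\rightharpoonup\vec u(t)$ in $\mathcal H$ for every $t$, and $u_j\to u$ in $L^3_{\rm loc}$ of space-time by Rellich's theorem.

Thus $u$ solves (1.1) in the sense of distributions, with $u^3\in L^1_{\rm loc}L^2$. The linear theory then gives $\vec u\in C([0,\infty);\mathcal H)$. By weak lower semicontinuity of the norm,
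$$\Big\|\vec u(t)-\Big(\sum_kW_{a_k(t),y_k(t)},0\Big)\Big\|_{\mathcal H}\lesssim|a(t)|\to0 .$$
So $u$ is a pure multi-bubble with signs $\iota$, and Theorem 2(ii) gives (1.3).

Finally, suppose that $G$ permutes the points and fixes $v$. The induced permutations commute with $\mathcal M$, so by averaging we may take the inner products in (5.1) to be invariant. Restrict $(\mathbf x,\mathbf b)$ to the subspace fixed by $G$. The data are then $G$-invariant. By uniqueness for (1.1) and for (2.2), $\Psi$ takes values in the same subspace. Step 3 applies in that subspace, and the limit $u$ is $G$-invariant. ∎

## References

[CMM] R. Côte, Y. Martel, F. Merle, *Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations*, Rev. Mat. Iberoam. 27 (2011), 273–302.

[DM] T. Duyckaerts, F. Merle, *Dynamics of threshold solutions for energy-critical wave equation*, Int. Math. Res. Pap. IMRP (2008).

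[GJZ] J. Gu, J. Jendrej, L. Zhao, *Construction of multi-bubble solutions for the energy-critical wave equation in dimension four*, arXiv:2606.04449.

[GR] I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press.

[J] J. Jendrej, *Construction of two-bubble solutions for energy-critical wave equations*, Amer. J. Math. 141 (2019), 55–118.

[JL] J. Jendrej, A. Lawrie, *Two-bubble dynamics for threshold solutions to the wave maps equation*, Invent. Math. 213 (2018), 1249–1325.

[JM] J. Jendrej, Y. Martel, *Construction of multi-bubble solutions for the energy-critical wave equation in dimension 5*, J. Math. Pures Appl. 139 (2020), 317–355.

[JZZ] J. Jendrej, C. Zhang, L. Zhao, *Rigidity of the multi-bubble solutions to the energy critical wave equation in dimension five*, arXiv:2605.27994.

[KeM] C. E. Kenig, F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation*, Acta Math. 201 (2008), 147–212.

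[KiM] K. Kim, F. Merle, *Rigidity results in multi-bubble dynamics for non-radial energy-critical heat equation*, arXiv:2601.12517.

[KL] T. König, P. Laurain, *Fine multibubble analysis in the higher-dimensional Brezis–Nirenberg problem*, arXiv:2211.00595.

[Me] F. Merle, *Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity*, Comm. Math. Phys. 129 (1990), 223–240.

[MZ] F. Merle, H. Zaag, *Optimal estimates for blowup rate and behavior for nonlinear heat equations*, Comm. Pure Appl. Math. 51 (1998), 139–196.

[PRV1] A. Pistoia, G. M. Rago, G. Vaira, *Multi-bubble solutions for the Brezis–Nirenberg problem in four dimensions*, arXiv:2505.24387.

[PRV2] A. Pistoia, G. M. Rago, G. Vaira, *Sign-changing multi-bubble solutions for the Brezis–Nirenberg problem in four dimensions*, arXiv:2608.21239.

[Re] O. Rey, *The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent*, J. Funct. Anal. 89 (1990), 1–52.

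[RS] P. Raphaël, J. Szeftel, *Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS*, J. Amer. Math. Soc. 24 (2011), 471–546.
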